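\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hom}[1]{\mathrm{\#Hom}(#1)}
\newcommand{\SHom}[1]{\mathrm{\#SHom}(#1)}
\newcommand{\Comp}[1]{\mathrm{\#Comp}(#1)}
\renewcommand{\hom}[2]{N(#1\to #2)}
\newcommand{\sur}[2]{N^{\mathrm{sur}}(#1\to #2)}
\newcommand{\comp}[2]{N^{\mathrm{comp}}(#1\to #2)}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\numP}{\#\mathrm{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\SL}{\mathrm{SL}_2(\Fp)}
\newcommand{\diag}{\operatorname{diag}}
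\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Counting Compactions and Surjective Homomorphisms\\ on Every Monotone Graph Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compaction to a graph $H$ is a homomorphism whose image includes each vertex and each non-loop edge of $H$. Focke, Goldberg and \v{Z}ivn\'y determined the graphs $H$ for which counting compactions is $\numP$-complete. We show that, for each such $H$, treewidth governs the complexity on every class of inputs that is closed under subgraphs. The problem stays $\numP$-complete, under randomised reductions, on every such class in which graphs of large treewidth can be constructed efficiently. Under a non-uniform Exponential Time Hypothesis, counting compactions from the subgraphs of \emph{any one} graph of treewidth $k$ requires circuits of size $2^{k/\mathrm{polylog}\,k}$, which nearly matches dynamic programming. Hence polynomial time is possible if the $n$-vertex members of the class have treewidth $O(\log n)$, and only if they have treewidth at most $\log n\,(\log\log n)^{O(1)}$. The same results hold for surjective homomorphisms. They fail for unrestricted homomorphisms.
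\end{abstract}

\section{Introduction}

Many counting problems, such as counting independent sets or proper colourings, ask for the number of homomorphisms (edge-preserving maps) from an input graph $G$ to a fixed graph $H$. Dyer and Greenhill~\cite{DG} proved that each problem of this form is in $\FP$ or is $\numP$-complete. Focke, Goldberg and \v{Z}ivn\'y~\cite{FGZ} proved corresponding dichotomies for two constrained kinds of homomorphism. The image of a \emph{surjective} homomorphism has to include each vertex of $H$, and the image of a \emph{compaction} has to include each non-loop edge as well.

The hardness results in these dichotomies allow arbitrary inputs. This paper asks which restrictions on the inputs make the hard problems easier. We consider all \emph{monotone} classes, that is, all classes closed under taking subgraphs. These include the classes defined by planarity, by bounds on the degree or girth, by excluded minors, and by any combination of such conditions.

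One helpful restriction is well known: inputs with $n$ vertices and treewidth $k$ can be handled in time $2^{O(k)}n^{O(1)}$. Our main result, Theorem~\ref{thm:main}, says that for compactions there is essentially no other. For every hard target and every monotone class, the exponent $k$ is optimal up to a polylogarithmic factor. In fact the lower bound holds for the subgraphs of each individual graph. Theorem~\ref{thm:sur} gives the same result for surjective homomorphisms.

Surjectivity matters here. On arbitrary inputs, counting surjective homomorphisms to $H$ is equivalent to counting all homomorphisms to $H$~\cite{FGZ}. In Section~\ref{sec:unrestricted} we give a target for which, on planar graphs of maximum degree three, the first problem is $\numP$-complete and the second is in $\FP$.

\subsection{Notation and Theorem Statements}

A graph is \emph{reflexive} if all of its vertices have loops and \emph{irreflexive} if none do. Only target graphs may have loops. A \emph{biclique} is a complete bipartite graph and a \emph{star} is a biclique $K_{1,r}$ with $r\ge0$. Following~\cite{FGZ}, we write $\hom GH$, $\sur GH$ and $\comp GH$ for the numbers of homomorphisms, surjective homomorphisms and compactions from $G$ to $H$. A graph $H$ and a class $\calC$ of irreflexive graphs define three problems.

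\medskip
\noindent\begin{tabular}{lll}
\textbf{Name:} $\Hom{\calC,H}$. & \textbf{Name:} $\Comp{\calC,H}$. & \textbf{Name:} $\SHom{\calC,H}$.\\
\textbf{Input:} $G\in\calC$. & \textbf{Input:} $G\in\calC$. & \textbf{Input:} $G\in\calC$.\\
\textbf{Output:} $\hom GH$. & \textbf{Output:} $\comp GH$. & \textbf{Output:} $\sur GH$.
\end{tabular}
\medskip

\noindent We omit $\calC$ when it is the class of all irreflexive graphs. This case is settled.

\begin{thm}[\cite{DG,FGZ}]\label{thm:known}
The problems $\Hom H$ and $\SHom H$ are in $\FP$ when all components of $H$ are reflexive cliques or irreflexive bicliques. The problem $\Comp H$ is in $\FP$ when all components of $H$ are irreflexive stars or reflexive cliques with at most two vertices. In all other cases these problems are $\numP$-complete.
\end{thm}

Let $w_\calC(n)$ be the largest treewidth of a member of $\calC$ with at most $n$ vertices. As in~\cite{AM}, we call $\calC$ \emph{treewidth-constructible} if a member of treewidth at least $k$ can be computed in time polynomial in $k$. A Boolean circuit computes a function \emph{on the subgraphs of $G$} if it has an input bit for each vertex and edge of $G$, and outputs the value of the function whenever these bits describe a subgraph. The inputs count towards its size.

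By the \emph{non-uniform ETH} we mean the following form of the Exponential Time Hypothesis. There is a $\delta>0$ such that, for all sufficiently large $m$, circuits deciding the satisfiability of 3-CNF formulas with $m$ clauses have size at least $2^{\delta m}$. We use this form because the members of large treewidth in an arbitrary class may be rare and hard to find.

\begin{thm}\label{thm:main}
There is a constant $c$ with the following property. Let $H$ be a graph with a component that is neither an irreflexive star nor a reflexive clique with at most two vertices, and let $\calC$ be a monotone class.
\begin{enumerate}
\item[(i)] $\Comp{\calC,H}$ can be solved in time $2^{O(w_\calC(n))}n^{O(1)}$.
\item[(ii)] Assume the non-uniform ETH. For every graph $G$ of sufficiently large treewidth $k$, every circuit that computes $\comp{\cdot}{H}$ on the subgraphs of $G$ has size at least $2^{k/(\log k)^c}$.
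\item[(iii)] If $\calC$ is treewidth-constructible, then $\Comp{\calC,H}$ is $\numP$-complete under zero-error randomised Turing reductions. It is $\numP$-complete under deterministic Turing reductions if $\calC$ has unbounded treewidth and either is closed under topological minors or is defined by finitely many forbidden subgraphs.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sur}
Let $H$ be a graph with a component that is neither a reflexive clique nor an irreflexive biclique. Then statements (i)--(iii) of Theorem~\ref{thm:main} hold for surjective homomorphisms in place of compactions.
\end{thm}

The targets not covered by these theorems are tractable on all inputs, by Theorem~\ref{thm:known}. So (i) and (iii) give an unconditional dichotomy for all pairs $(\calC,H)$ in which $\calC$ is closed under topological minors or is defined by finitely many forbidden subgraphs. For arbitrary monotone classes we obtain the following.

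\begin{cor}\label{cor:threshold}
Assume the non-uniform ETH and let $\calC$ be monotone. Consider $\Comp{\calC,H}$ with $H$ as in Theorem~\ref{thm:main}, or $\SHom{\calC,H}$ with $H$ as in Theorem~\ref{thm:sur}.
\begin{enumerate}
\item[(a)] The problem is in $\FP$ if $w_\calC(n)=O(\log n)$, and only if $w_\calC(n)=O(\log n\,(\log\log n)^c)$.
\item[(b)] It can be solved in quasi-polynomial time if and only if $w_\calC(n)\le(\log n)^{O(1)}$.
\end{enumerate}
\end{cor}
\begin{proof}
The algorithms come from (i). Conversely, an algorithm with running time $T(n)\ge n$ gives a circuit of size $T(n)^{O(1)}$ for the subgraphs of each $n$-vertex member of $\calC$. By (ii), the treewidth $k$ of this member is bounded or satisfies $k/(\log k)^c=O(\log T(n))$.
\end{proof}

Some hypothesis on $\calC$ is needed in (iii). For example, subdivide every edge of the $k\times k$ grid about $2^{\sqrt k}$ times, and take all subgraphs of these graphs. Then $w_\calC(n)=\Theta(\log^2n)$, so the problems are solvable in quasi-polynomial time but, under the non-uniform ETH, are not in $\FP$. We have not been able to decide whether $O(\log n)$ is the exact threshold in (a).

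\subsection{Related Work}

Dell~\cite{Dell} and Chen~\cite{Chen} gave short proofs of versions of Theorem~\ref{thm:known} by isolating one term in a linear combination of homomorphism counts. Chen, Curticapean and Dell~\cite{CCD} added exponential lower bounds on sparse inputs. Counting modulo a prime is classified in~\cite{LGCF,BK}. Liu and Meng~\cite{LM} and Cai and Tang~\cite{CT} have recently classified homomorphism counting with nonnegative weights on planar inputs. Focke, Marx and Rz\k{a}\.zewski~\cite{FMR} found the optimal base of the exponential dependence on treewidth for list homomorphisms. The hardness proofs in these works construct their own input graphs. Here we may only use subgraphs of a graph chosen by an adversary.

Lower bounds for general classes of large treewidth are known for problems whose input includes extra data. This data is a formula in the work of Kreutzer and Tazari~\cite{KT}, and a system of weights in the work of Chandrasekaran, Srebro and Harsha~\cite{CSH} and of Amarilli and Monet~\cite{AM}. Marx~\cite{Marx} obtained a nearly linear exponent for constraint satisfaction with arbitrary constraints over unbounded domains. Our problems have a fixed target and no weights, lists or labels.

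The proof of Theorem~\ref{thm:embed} below borrows two ideas from routing algorithms. Clustering by means of a potential function goes back to Andrews~\cite{Andrews} and Chuzhoy~\cite{Chuzhoy}. Playing each round of the cut-matching game in its own random layer is due to Rao and Zhou~\cite{RZ}.

\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$, $P_r$ for the irreflexive path on $r$ vertices, $\oplus$ for disjoint union, and $dP_3$ for $d$ disjoint copies of $P_3$. A graph is \emph{subcubic} if its maximum degree is at most three. A graph that has a subcubic graph $F$ as a minor contains a subdivision of $F$.

For a vertex set $S$, let $\partial S$ be the set of edges with exactly one end in $S$. A set $T$ is \emph{$\alpha$-well-linked} if $|\partial S|\ge\alpha\min(|S\cap T|,|T\setminus S|)$ for all $S$. A graph of treewidth $k$ has a $1$-well-linked set of size $\Omega(k)$~\cite{Reed}. Conversely, a subcubic graph with a $\frac12$-well-linked set $T$ has treewidth $\Omega(|T|)$, because some bag of any tree decomposition is a balanced separator for $T$.

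A \emph{separation} $(A,B)$ consists of two vertex sets that cover the graph, with no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. We need only one kind of tangle. Suppose that the vertices have nonnegative weights with sum at least $3q$, and that every separation of order less than $\theta$ has a side of weight less than $q$. Then the separations $(A,B)$ of order less than $\theta$ in which $A$ has weight less than $q$ form a \emph{tangle of order $\theta$}.

We use the following known results.

\begin{thm}[Chekuri, Chuzhoy~\cite{CCsparse,CCgrid}]\label{thm:CC}
(a) Every graph of treewidth at least $k$ has a subcubic topological minor with $O(k^4)$ vertices and treewidth at least $k/(\log k)^{O(1)}$.
(b) There is a constant $c$ and a zero-error randomised polynomial-time algorithm that finds a subdivision of a given planar subcubic graph $F$ in a given graph of treewidth at least $|V(F)|^c$.
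\end{thm}

\begin{thm}[Rooted grids~\cite{MSW,KTW}]\label{thm:rooted}
There is a constant $c_0$ such that the following holds for $g\ge2$. Suppose that a graph has a tangle of order at least $g^{c_0}$. Let $Z$ be a set of at most $g$ vertices such that no member $(A,B)$ of the tangle of order less than $|Z|$ has $Z\subseteq A$. Then the graph has a $g\times g$ grid minor in which each of the first $|Z|$ branch sets of the first column contains a vertex of $Z$.
\end{thm}

This is~\cite[1.2]{MSW} with a polynomial bound. The proof there, through~\cite[2.1]{MSW}, only needs a grid minor of side $3g^2+1$ that agrees with the tangle. A tangle of polynomial order provides one by~\cite[Section 14]{KTW}; see also~\cite[Section 2.3]{GSW}.

\begin{thm}[Censor-Hillel et al.~\cite{CGGHK}]\label{thm:sample}
Sample the vertices of a $\kappa$-connected $n$-vertex graph independently with probability $\pi$. If $\kappa\pi^2/\log n$ exceeds a suitable constant, then the sample induces a connected graph with probability $1-n^{-\Omega(1)}$.
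\end{thm}

The \emph{cut-matching game} is played on a set of $n$ vertices, where $n$ is even. In each round the cut player splits the set into two halves and the opponent supplies a perfect matching between them. A multigraph is an \emph{$\alpha$-expander} if its vertex set is $\alpha$-well-linked.

\begin{thm}[\cite{KRV,CN}]\label{thm:exp}
(a) The cut player can ensure that the union of the matchings is a $\frac12$-expander after $O(\log^2n)$ rounds.
(b) There is a constant $c$ such that, for $0<\alpha<1$, an $n$-vertex $\alpha$-expander of maximum degree $d$ has as a minor every graph with at most $(\alpha/d)^c\,n/(c\log n)$ vertices and edges.
\end{thm}

\begin{thm}[Helfgott~\cite{Helfgott}]\label{thm:helfgott}
For every prime $p$ and every generating set of $\SL$, each element of $\SL$ is a product of $(\log p)^{O(1)}$ generators and inverses of generators. The implied constant is absolute.
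\end{thm}

\section{Counting Compactions}

We first prove the upper bound in Theorem~\ref{thm:main}. The rest of the section proves the lower bounds.

\subsection{Tractability Results}

Let $I$ be the set of vertices of $H$ that form components by themselves, and let $E^0$ be the set of non-loop edges. For $U\subseteq I$ and $D\subseteq E^0$, form $H_{U,D}$ from $H$ by deleting the vertices in $U$ and the edges in $E^0\setminus D$. A homomorphism is a compaction exactly when its image includes all of $I$ and $E^0$. By inclusion--exclusion,
\begin{equation}\label{eq:IE}
\comp GH=\sum_{U\subseteq I}\ \sum_{D\subseteq E^0}(-1)^{|U|+|E^0\setminus D|}\,\hom G{H_{U,D}}.
\end{equation}

\begin{lem}\label{lem:upper}
Any fixed linear combination of the numbers $\hom G{H'}$ can be computed in time $2^{O(k)}n^{O(1)}$ when $G$ has $n$ vertices and treewidth $k$.
\end{lem}
\begin{proof}
Within this time we can find a tree decomposition of width $O(k)$~\cite{RS} and evaluate each term by dynamic programming~\cite{DST}.
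\end{proof}

\subsection{Hardness Results}

Here is an outline. Section~\ref{sec:basic} uses~\eqref{eq:IE} to pass from compactions to homomorphisms into one of four small graphs. We then want to count the 3-colourings of an arbitrary graph $R$ by counting such homomorphisms from subgraphs of a given graph $G$. There are two obstacles.

First, $G$ contains our gadgets only as subdivisions. The subdivided edges have lengths that we do not control and that may be exponential in the treewidth, and we have no weights with which to compensate. In Section~\ref{sec:adjust} we work modulo a prime $p$ and construct an \emph{adjuster} of size $(\log p)^{O(1)}$. By deleting some of its edges we can make it behave like any edge weight that we need, provided that $p$ avoids certain divisors determined by the lengths. The small size comes from Helfgott's theorem.

Second, a graph of treewidth $k$ need not have a grid minor of side larger than about $\sqrt k$, so one grid cannot give the exponent that we want. Section~\ref{sec:embed} shows that every subcubic graph with $k/\mathrm{polylog}\,k$ vertices can nevertheless be drawn inside $G$, with a prescribed gadget at each crossing.

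Section~\ref{sec:finish} finds suitable primes and combines these results.

\subsubsection{Four Basic Targets}\label{sec:basic}

Let $J_1$ be an edge $\{0,1\}$ with a loop at $0$. Let $J_2$ be the reflexive path with vertices $-1,0,1$ in this order. The \emph{basic} graphs are $J_1$, $J_2$, the irreflexive triangle $K_3$, and $P_4$.

Call a connected graph \emph{hard} if it is neither a reflexive clique nor an irreflexive biclique. The basic graphs are hard, and every hard graph has an induced basic subgraph. Indeed, if it has both looped and unlooped vertices then it contains $J_1$, and if it is reflexive then it contains an induced $J_2$. A connected irreflexive graph with no induced $K_3$ or $P_4$ is bipartite and has diameter at most two, so it is a biclique.

Let $f$ be a function on irreflexive graphs. We say that $J$ \emph{reduces to} $f$ if there is a constant $d$ such that $\hom GJ$ can be computed in polynomial time by evaluating $f$ on subgraphs of $G\oplus dP_3$. The \emph{profile} of a graph $H'$ is the triple $(\hom{P_i}{H'})_{i=1,2,3}$.

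\begin{lem}\label{lem:profile}
Let $f(G)=\sum_{H'\in\calH}\lambda(H')\hom G{H'}$ for a finite family $\calH$ with signs $\lambda(H')=\pm1$. Let $\calH_0$ consist of all members with some given profile. Suppose that $\lambda$ is constant on $\calH_0$, that some member of $\calH_0$ has a hard component, and that all hard components of members of $\calH_0$ are isomorphic to $J$. Then $J$ reduces to $f$.
\end{lem}
\begin{proof}
Since $\hom GJ$ is multiplicative over the components of $G$, we may assume that $G$ is connected and non-empty. Add $a$, $b$ and $c$ copies of $P_1$, $P_2$ and $P_3$ to $G$. This multiplies the term of a graph with profile $(x,y,z)$ by $x^ay^bz^c$. Some rational polynomial in $x,y,z$ equals $1$ at the given profile and $0$ at the other profiles occurring in $\calH$. Hence a fixed linear combination of such queries gives $\sum_{H'\in\calH_0}\hom G{H'}$. As $G$ is connected, each term is a sum over the components of $H'$. The contributions of components that are not hard can be computed by Theorem~\ref{thm:known}. What remains is a fixed positive multiple of $\hom GJ$.
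\end{proof}

\begin{lem}\label{lem:basic}
If $H$ is as in Theorem~\ref{thm:main}, then some basic graph reduces to $\comp\cdot H$.
\end{lem}
\begin{proof}
The component of $H$ in the hypothesis contains $J_1$, or is reflexive with at least three vertices, or is irreflexive and contains $K_3$ or $P_4$ as a subgraph. So some $H_{\emptyset,D}$ has a hard component. Choose such a set $D_0$ of minimum size. Let $\calH_0$ consist of the graphs in~\eqref{eq:IE} with the same profile as $H_{\emptyset,D_0}$. The first two entries of the profile force $U=\emptyset$ and $|D|=|D_0|$, so all of these graphs have the same sign.

Suppose that $H_{\emptyset,D}\in\calH_0$ has a hard component. It has an induced basic subgraph $J$, and by minimality $D$ is exactly the set of non-loop edges of $J$. So $H_{\emptyset,D}$ consists of $J$ and single vertices. If $|D_0|$ is $1$ or $2$, then $J$ is $J_1$ or $J_2$, respectively. If $|D_0|=3$, then $J$ is $K_3$ or $P_4$, and the third entry of the profile exceeds the number of loops of $H$ by $12$ or by $10$, respectively. Thus the profile determines $J$, and Lemma~\ref{lem:profile} applies.
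\end{proof}

The graph $P_4$ is the categorical product of $J_1$ and an edge. So a bipartite graph $G$ with $r$ components satisfies
\begin{equation}\label{eq:P4}
\hom G{P_4}=2^r\,\hom G{J_1}.
\end{equation}
We will deal with $P_4$ by using $J_1$ on bipartite graphs.

\subsubsection{Simulating Weights by Deletions}\label{sec:adjust}

Fix $J\in\{J_1,J_2,K_3\}$, with adjacency matrix $\bA$. We compute in $\Fp$, where $p\equiv-1\pmod{60}$ is a prime larger than a constant $p_0$ chosen in Lemma~\ref{lem:networks}. The matrix $\bA$ is invertible. The symbol $\propto$ denotes equality up to a non-zero scalar. All such scalars can be computed along with the constructions.

A \emph{network} is a graph in which each edge $e=uv$ is oriented and carries a matrix $M_e$ indexed by $V(J)$. Reversing an edge transposes its matrix. The \emph{value} of the network is the sum of $\prod_{e=uv}M_e(\sigma(u),\sigma(v))$ over all maps $\sigma$ from its vertices to $V(J)$. If some vertices are designated as \emph{terminals}, then its \emph{signature} is the same sum as a function of the images of the terminals. To \emph{switch off} an edge is to give it the all-ones matrix. This has the same effect as deleting it.

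A matrix is \emph{invariant} if it commutes with the automorphisms of $J$. For $J_2$, define the matrix $\Pi$ by $(\Pi f)(x)=(f(x)+f(-x))/2$. For $J_1$ and $K_3$, let $\Pi$ be the identity. A matrix $M$ is \emph{admissible} if it is non-zero, invariant and satisfies $M\Pi=M$. The all-ones matrix and $\Pi$ are admissible. If $M$ is admissible then so is $\bA^iM\bA^j$ for all integers $i$ and $j$. An edge has \emph{length $\ell$} if it carries one of the symmetric matrices $\bA^\ell$ and $\bA^\ell\Pi$.

In each case the relevant calculations are two-dimensional.
\begin{itemize}
\item For $J_1$ and $J_2$, call a function $f$ on $V(J)$ \emph{even} if $\Pi f=f$, and identify it with the column vector $(f(0),f(1))$. An invariant matrix $M$ acts on even functions as a $2\times2$ matrix $\widehat M$, and an admissible $M$ is determined by $\widehat M$. Put $\bB=\widehat{\bA}$ and $\bu=(1,1)$. An edge of length $\ell$ acts as $\bB^\ell$.
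\item For $K_3$, identify an invariant matrix with the column vector formed by its diagonal and off-diagonal entries. Multiplication by $\bA$, on either side, acts on these vectors as a matrix $\bB$. Put $\bu=(1,0)$. An edge of length $\ell$ carries $\bB^\ell\bu$.
\end{itemize}
Let $a_\ell$ be the lower left entry of the integer matrix $\bB^\ell$. Induction gives the following table, in which $b_\ell=a_{2\ell}/(2a_\ell)$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c|c}
J&\bB&\bB^\ell&(x,y)=\bB^\ell\bu&x+y&x-y\\\hline
J_1&\mat1110&\mat{a_{\ell+1}}{a_\ell}{a_\ell}{a_{\ell-1}}&(a_{\ell+2},a_{\ell+1})&a_{\ell+3}&a_\ell\\
J_2&\mat1211&\mat{b_\ell}{2a_\ell}{a_\ell}{b_\ell}&(b_{\ell+1},a_{\ell+1})&a_{\ell+2}&a_\ell\\
K_3&\mat0211&\mat{2a_{\ell-1}}{2a_\ell}{a_\ell}{a_{\ell+1}}&(2a_{\ell-1},a_\ell)&a_{\ell+1}&(-1)^\ell
\end{array}
\]

\begin{defn}\label{def:good}
Let $\Lambda$ be a set of integers, each at least $2$. A prime $p>p_0$ with $p\equiv-1\pmod{60}$ is \emph{good for $\Lambda$} if, for every $\ell\in\Lambda\cup(\Lambda+\Lambda)$, it divides none of the positive integers $a_{\ell-1},\dots,a_{\ell+3}$, $a_{2\ell}$ and $a_{2\ell+2}$.
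\end{defn}

Call $\diag(x,y)$ \emph{generic} if $x$, $y$, $x+y$ and $x-y$ are all non-zero. By the table, for $p$ and $\ell$ as in Definition~\ref{def:good}, the invertible matrix $\bB^\ell$ has no zero entry and $\diag(\bB^\ell\bu)$ is generic.

\begin{lem}\label{lem:products}
There is a constant $c_1$ such that the following holds for $t\ge(\log p)^{c_1}$. Let $M_0,\dots,M_t$ be invertible $2\times2$ matrices without zero entries.
\begin{enumerate}
\item[(a)] For all generic $D_1,\dots,D_t$ and all non-zero vectors $v,w$, there are $\epsilon_i\in\{0,1\}$ such that $M_0D_1^{\epsilon_1}M_1\cdots D_t^{\epsilon_t}M_t\,v\propto w$.
\item[(b)] Every non-zero $2\times2$ matrix equals $M_0D_1M_1\cdots D_tM_t$ for some non-zero diagonal matrices $D_1,\dots,D_t$.
\end{enumerate}
The choices can be found in time polynomial in $t$ and $p$.
\end{lem}
\begin{proof}
Put $C_i=M_0\cdots M_{i-1}$ and $g_i=C_iD_iC_i^{-1}$. Then
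\[
M_0D_1^{\epsilon_1}M_1\cdots D_t^{\epsilon_t}M_t=g_1^{\epsilon_1}\cdots g_t^{\epsilon_t}\,C_{t+1}.
\]
We claim that, if $D_i$ and $D_{i+1}$ are generic, then $g_i^2/\det g_i$ and $g_{i+1}^2/\det g_{i+1}$ generate $\SL$. Each of the two is conjugate to $\diag(r,1/r)$ for some $r\ne0,\pm1$. Its order in $\mathrm{PSL}_2(\Fp)$ is the order of $r^2\neq1$. This divides $(p-1)/2$, which is coprime to $30$, so it is odd and at least $7$. Each of the two elements fixes exactly two points of the projective line. The four points are distinct because $M_i$ has no zero entry. The elements do not commute in $\mathrm{PSL}_2(\Fp)$, for otherwise one would permute the two fixed points of the other and, having odd order, would fix them.

By Dickson's classification~\cite{Dickson}, a proper subgroup of $\mathrm{PSL}_2(\Fp)$ fixes a point, or is cyclic or dihedral, or is one of $A_4$, $S_4$ and $A_5$. None of these can contain both elements. So they generate a subgroup of $\SL$ that maps onto $\mathrm{PSL}_2(\Fp)$. It has even order, so it contains the unique involution $-I$. The claim follows.

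Let $\Omega$ be a set on which $\SL$ acts transitively. For (a) it is the projective line. For (b) it is $\SL$ itself, and the $g_i$ that we use will lie in $\SL$. For $Y\subseteq\Omega$, the average of $|gY\setminus Y|$ over $g\in\SL$ is $|Y|(1-|Y|/|\Omega|)$. The function $g\mapsto|gY\setminus Y|$ is subadditive and is unchanged by inversion. By the claim and Theorem~\ref{thm:helfgott}, every $g\in\SL$ acts as a word of length at most $d=(\log p)^{O(1)}$ in $g_i^{\pm1}$ and $g_{i+1}^{\pm1}$. Therefore
\[
|Y\cup g_iY\cup g_{i+1}Y|\ \ge\ |Y|+\frac{|Y|}{d}\Bigl(1-\frac{|Y|}{|\Omega|}\Bigr).
\]
Start with a single point and apply disjoint pairs $(g_i,g_{i+1})$ from right to left. After $O(d\log p)$ pairs we have reached all of $\Omega$. This proves (a).

For (b), first let the target $M$ be invertible. Choose $D_t$ so that $M(C_tD_tM_t)^{-1}\in\SL$. Apply the argument to $D_1=\dots=D_{t-1}=\diag(2,1/2)$, which is generic, to write this element as $g_1^{\epsilon_1}\cdots g_{t-1}^{\epsilon_{t-1}}$. If $M$ has rank one, write $M=M'\diag(1,0)M''$ with $M'$ and $M''$ invertible, and treat the two halves of the product separately.

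The choices can be found by dynamic programming over the at most $p^4$ values of each partial product.
\end{proof}

\begin{lem}[Adjusters]\label{lem:adjuster}
For each $t$ we can construct a plane subcubic graph $Y_t$ with $O(t^2)$ vertices and with two terminals, both leaves on the outer face, that has the following property. Suppose that its edges have lengths in $\Lambda$, that $p$ is good for $\Lambda$, and that $t\ge(\log p)^{c_1}$. Then, for every admissible $M$, we can switch off some edges so that the signature is proportional to $M$. These edges can be found in time polynomial in $t$ and $p$.
\end{lem}
\begin{proof}
\textbf{Case 1: $J=K_3$.} Take paths $u_0\dots u_{t+1}$ and $v_0\dots v_{t+1}$, identify $u_{t+1}$ with $v_{t+1}$, and add a rung $u_iv_i$ for each $i\in[t]$. The terminals are $u_0$ and $v_0$. Let $\ell_i$ be the sum of the lengths of $u_iu_{i+1}$ and $v_iv_{i+1}$, and let $m_i$ be the length of the $i$th rung. Parallel composition multiplies signatures entrywise. So if we switch off the rungs with $\epsilon_i=0$, the signature is
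\begin{equation}\label{eq:comb}
\bB^{\ell_0}D_1^{\epsilon_1}\bB^{\ell_1}\cdots D_t^{\epsilon_t}\bB^{\ell_t}\bu,\qquad\text{where }D_i=\diag(\bB^{m_i}\bu).
\end{equation}
Now apply Lemma~\ref{lem:products}(a).

\medskip\noindent
\textbf{Case 2: $J\in\{J_1,J_2\}$.} A \emph{comb} is a path $v_0\dots v_{t+1}$ with a pendant edge at each of $v_1,\dots,v_t$. Its only terminal is $v_0$, so its signature is an even function. Let $\ell_i$ be the length of $v_iv_{i+1}$ and $m_i$ the length of the $i$th pendant edge. If we switch off the pendant edges with $\epsilon_i=0$, the signature is proportional to~\eqref{eq:comb}. Thus a comb realises any non-zero even function, up to a scalar.

A \emph{wire} is a path with $t$ inner vertices, each of which is the terminal of its own comb. Its terminals are the ends of the path. The combs supply arbitrary non-zero diagonal matrices. By Lemma~\ref{lem:products}(b), a wire can be given an invariant signature $S$ with $\widehat S$ proportional to any non-zero matrix that we choose.

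Let $Y_t$ be the series composition of a wire, two wires in parallel, and another wire. Give both parallel wires $\widehat S\propto\mat0110$. Then $S(0,0)=0$, while $S(0,1)$ and $S(1,0)$ are non-zero. For $J_2$ we also have $S(1,1)=-S(1,-1)$. Let $S'$ be the entrywise product of the two signatures. For $J_2$ it satisfies $S'(1,1)=S'(1,-1)$, so in both cases $S'$ is admissible. Also $\widehat{S'}$ is invertible, since its upper left entry is zero and its off-diagonal entries are not. Let the first wire act on even functions as $\widehat M$ and the last as $(\widehat{S'})^{-1}$, up to scalars. The signature of $Y_t$ is then admissible and acts as a non-zero multiple of $\widehat M$. So it is proportional to $M$.
\end{proof}

A \emph{crossover} is a plane subcubic graph with four terminals $a,b,c,d$ that are leaves and lie on the outer face in this cyclic order. An \emph{instance of size $m$} is an irreflexive graph $R$ with at most $m$ vertices and at most $m$ edges. The next lemma collects standard constructions.

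\begin{lem}\label{lem:networks}
(a) For each $m$ we can construct a subcubic graph $U_m$ with $O(m\log m)$ vertices such that, for every instance $R$ of size $m$, we can efficiently put admissible matrices on $U_m$ that give it the value $\lambda\hom R{K_3}$, for a known $\lambda\ne0$.

(b) There is a fixed crossover $\Gamma_0$ such that, for all admissible $M$ and $M'$, we can efficiently put admissible matrices on $\Gamma_0$ that give it a signature proportional to $M(a,c)M'(b,d)$.
\end{lem}
\begin{proof}
For $J_1$ and $J_2$ we describe networks with values in $\{0,1\}$ and with arbitrary non-zero $2\times2$ matrices. For $J_2$, composing with $x\mapsto|x|$ makes these matrices admissible. The value $1$ is then counted twice at each non-terminal vertex, which we correct by halving a row of one incident matrix. In all three cases equality edges are available. They let us split vertices to make a network subcubic, preserving planarity where it holds. Over $\{0,1\}$, we can impose $x_1+x_2+x_3\equiv e\pmod2$, with a factor $2$, by adding a vertex $z$ adjacent to $x_1,x_2,x_3$ with total weight $(-1)^{z(x_1+x_2+x_3+e)}$.

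(a) We may assume that $R$ has no isolated vertices. We first express $\hom R{K_3}$ by a network with $O(m)$ edges. For $K_3$, use $R$ itself. Otherwise represent each vertex of $R$ by three bits of odd sum, no two of which are both $1$. For each edge of $R$, forbid corresponding bits at its ends from both being $1$.

As in~\cite{CDNW}, we make the underlying graph independent of $R$ by means of a Bene\v{s} network~\cite{Benes} with $O(m)$ inputs and outputs. This graph has $O(m\log m)$ vertices and maximum degree $4$, and any bijection from inputs to outputs can be routed efficiently along disjoint paths. Add a path through the inputs and a perfect matching on the outputs. Assign to each vertex of our network an interval of inputs, one for each incident edge. Route the two ends of each edge to a matched pair of outputs, and put its matrix on the matching edge. Put equalities on the intervals and routing paths, and switch off all other edges. Each unused vertex contributes a factor $2$ or $3$. Splitting vertices gives $U_m$.

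(b) It suffices to impose $a=c$ and $b=d$ by a plane network, since we can then attach four pendant edges carrying $M$, $M'$ and two equalities. Over $\{0,1\}$, add a central vertex $s$ and impose $a+b+s\equiv b+c+s\equiv a+d+s\equiv0\pmod 2$. For $K_3$, use the plane graph of Garey, Johnson and Stockmeyer~\cite{GJS}, in which a colouring of $a,b,c,d$ extends to a proper 3-colouring exactly when $a=c$ and $b=d$. By symmetry, the number of extensions is a positive constant $\alpha$ when $a=b$ and a positive constant $\alpha'$ when $a\ne b$. Take $p_0>\alpha,\alpha'$, and add an edge $ab$ with diagonal entries $1/\alpha$ and off-diagonal entries $1/\alpha'$.
\end{proof}

\begin{defn}
Let $F$ be subcubic and let $\Gamma$ be a crossover. A \emph{$\Gamma$-drawing} of $F$ is obtained as follows. In a subdivision of $F$, choose pairs of edges $\{ac,bd\}$, called \emph{crossings}. Each pair has four distinct ends, and no edge lies in two pairs. For each pair, delete its two edges and attach a new subdivision of $\Gamma$ with terminals $a,b,c,d$.
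\end{defn}

A $\Gamma$-drawing of $F$ is subcubic, and its subdivisions are again $\Gamma$-drawings of $F$ with the same number of crossings. Form $F_{m,t}$ from $U_m$, and $\Gamma_t$ from $\Gamma_0$, by first replacing each edge with a copy of $Y_t$ and then subdividing each edge once.

\begin{lem}\label{lem:reduction}
Let $G_0$ be a given $n$-vertex $\Gamma_t$-drawing of $F_{m,t}$ with $r$ crossings. We can compute a set $\Lambda\subseteq\{2,\dots,n\}$ of size at most $(m+t+r)^{O(1)}$ with the following property. Given an instance $R$ of size $m$ and a prime $p$ that is good for $\Lambda$ and satisfies $(\log p)^{c_1}\le t$, we can find, in time polynomial in $n$ and $p$, a subgraph $G'$ of $G_0$ and a $\lambda\not\equiv0$ such that
\[
\hom{G'}J\equiv\lambda\,\hom R{K_3}\pmod p.
\]
\end{lem}
\begin{proof}
Put $\bA$ on every edge of $G_0$. Call the edges of the copies of $Y_t$, before subdivision, \emph{links}. A link is \emph{plain} if it takes part in no crossing. All links inside the copies of $\Gamma_t$ are plain. A plain link appears in $G_0$ as a path with $\ell\ge2$ edges, so it behaves as an edge of length $\ell$. We can switch it off by deleting the inner vertices of this path. Let $\Lambda$ consist of these lengths and the number $2$.

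By Lemmas~\ref{lem:adjuster} and~\ref{lem:networks}(b), we can make each copy of $\Gamma_t$ behave, up to a scalar, as two independent edges carrying any admissible matrices. A link that is not plain then carries a product $\bA^{j_0}M_1\bA^{j_1}\cdots M_s\bA^{j_s}$, where $s\ge1$ and the admissible matrices $M_i$ are ours to choose. Taking $M_1=\bA^{-j_0}M\bA^{-j_1}$ and $M_i=\Pi\bA^{-j_i}$ for $i>1$ gives any admissible $M$. In particular, we can give this link length $2$ or switch it off.

Thus every link of $F_{m,t}$ has a length in $\Lambda$ and can be switched off. Apply Lemma~\ref{lem:adjuster} once more to realise the matrices of Lemma~\ref{lem:networks}(a).
\end{proof}

\subsubsection{Drawings in Graphs of Large Treewidth}\label{sec:embed}

\begin{thm}\label{thm:embed}
There is a constant $c_2$ such that the following holds for all sufficiently large $k$. Let $\Gamma$ be a crossover and put $s=|V(\Gamma)|\log k$. Let $F$ be a subcubic graph with at most $k/s^{c_2}$ vertices. Then every graph $G$ of treewidth at least $k$ contains a $\Gamma$-drawing of $F$ with at most $k^6$ crossings.
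\end{thm}

We will partition $G$ into clusters and replace some of them by cliques. The resulting graph $X$ is highly connected, which lets us find $F$ as a minor. Finally we simulate the clique edges inside the clusters, at the cost of some crossings.

Since drawings are subcubic, it suffices to find one as a minor. By Theorem~\ref{thm:CC}(a), we may assume that $G$ is connected and subcubic, has at most $k^5$ vertices, and has a $1$-well-linked set $T$ of size at least $k/(\log k)^{O(1)}$.

Let $L=O(\log^2k)$ bound the number of rounds in Theorem~\ref{thm:exp}(a) for at most $k^5$ vertices. Put $\pi=1/(2L+2)$, and let the integer $\kappa$ be a sufficiently large constant multiple of $\pi^{-2}\log k$. Let $g$ be a sufficiently large fixed power of $L|V(\Gamma)|$, and put
\[
\theta=\lceil g^{c_0}\rceil+3(L+1),\quad h=20\kappa,\quad q=23h\theta,\quad \tau=16\kappa q,\quad W=8hq\tau.
\]
All of these are at most $s^{O(1)}$, with exponents independent of $c_2$. We may assume that $F$ is non-empty, so $k\ge s^{c_2}$. By choosing $c_2$ large, we ensure that $|T|\ge W\sqrt k$.

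\paragraph{Clusters.} For $S\subseteq V(G)$ let $b(S)=|\partial S|+|S\cap T|$. Put $f(x)=x(x+W)$. Among all partitions of $V(G)$ into sets $C$ with $b(C)\le W$, choose one that minimises $\sum_Cf(b(C))$. The partition into single vertices is a candidate. Call the parts \emph{clusters}. A cluster is \emph{big} if $b(C)\ge W/h$ and \emph{small} otherwise.

Let the \emph{weight} $\beta(v)\le4$ of a vertex $v$ be the number of edges from $v$ to other clusters, plus one if $v\in T$. Then $\beta(C)=b(C)$ for each cluster $C$. Also $|\partial C|\ge\beta(C)/2$, because $T$ is $1$-well-linked and $|C\cap T|\le|T|/2$. A vertex set is \emph{light} if its weight is less than $q$.

\begin{lem}\label{lem:clusters}
\begin{enumerate}
\item[(a)] Every cluster $C$ induces a connected graph. If $C$ is big, then every separation of $G[C]$ of order less than $\theta$ has a light side.
\item[(b)] Two clusters of weights $x$ and $y$, with $x+y\le W$, are joined by at most $xy/W$ edges.
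\item[(c)] If $S$ is a union of clusters and $b(S)\le W$, then $\beta(S)\le2b(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Split $C$ into non-empty parts of weights $x\le y$, with $e$ edges between them. If $e\le x$, this split gives another candidate partition. So $f(x+e)+f(y+e)\ge f(x+y)$, which says that
\[
xy\le e(W+x+y+e)\le3eW.
\]
If $e=0$ then $x\ge1$, since $G$ is connected and $C\ne V(G)$. This contradicts the inequality, so $G[C]$ is connected. If $C$ is big, then $y\ge W/(2h)$ and so $x\le6he$. This bound also holds when $e>x$.

Now let $(A,B)$ be a separation of $G[C]$ of order $j<\theta$. At most $3j$ edges join $A$ to $B\setminus A$. So one of these two sets has weight at most $18hj$, and one of $A$ and $B$ has weight at most $22hj<q$.

(b) If $e$ edges join the clusters, then merging them shows that $f(x+y-2e)\ge f(x)+f(y)$. Hence $2eW\le(x+y-2e)^2-x^2-y^2\le2xy$.

(c) Merging the clusters in $S$ shows that $W\beta(S)\le\sum_{C\subseteq S}f(b(C))\le f(b(S))\le2Wb(S)$.
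\end{proof}

\paragraph{The graph $X$.} Partition each big cluster into connected \emph{pieces} of weight between $q$ and $4q$. To do this, root a spanning tree at a leaf and repeatedly cut off a minimal rooted subtree of weight at least $q$. Each such subtree has weight at most $2q+4\le3q$. Add the light remainder to the last one.

Next consider each small cluster of weight at most $\tau$ that has an edge to a big cluster. Choose one such edge, its \emph{attaching edge}, and say that the cluster is \emph{absorbed} by the piece at the other end. A \emph{node} is either a piece together with the clusters that it absorbs, or a small cluster that is not absorbed. The nodes partition $V(G)$ into connected sets. Each has weight at most $W/h$, since $4q(1+\tau)\le W/h$.

The vertices of $X$ are the nodes. Two nodes are adjacent if an edge of $G$ joins them or if their pieces lie in the same big cluster. Thus each big cluster gives a clique of at most $W/q$ nodes, and $X$ has maximum degree at most $W/h+W/q\le W$. Let $T'$ be the set of nodes that meet $T$. Then $|T'|\ge|T|/W\ge\sqrt k$.

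\begin{lem}\label{lem:X}
The graph $X$ is $\kappa$-connected, and $T'$ is $\frac1{3W}$-well-linked in $X$.
\end{lem}
\begin{proof}
We identify a set of nodes with its union when convenient. Suppose that a set $Z$ of fewer than $\kappa$ nodes disconnects $X$. Then $\beta(Z)\le\kappa W/h=W/20$. Let $S_0$ be a component of $X-Z$ that contains at most half of $T$, and let $S$ be the union of the clusters that meet $S_0$. Because of the cliques, $S\subseteq S_0\cup Z$.

Every edge of $G$ that leaves $S$ joins two clusters and has an end in $Z$. So $|\partial S|\le W/20$. As $|T\setminus S|\ge|T|/2-W/20>W/20$, well-linkedness gives $|S\cap T|\le W/20$. By Lemma~\ref{lem:clusters}(c), $\beta(S)\le W/5$.

Take a node of $S_0$. Let $C$ be the big cluster containing its piece if it has one, and the node itself otherwise. Put $x=\beta(C)\le W/5$. The clusters in $S$ and the small clusters in $Z$ have total weight at most $W/4$. By Lemma~\ref{lem:clusters}(b), at most $x/4$ edges of $\partial C$ lead to these clusters. So at least $x/4$ edges of $\partial C$ remain. Each of them leaves $S$ and has an end in a piece that lies in $Z$. There are at most $4q\kappa$ such edges, so $x\le\tau<W/h$. Therefore $C$ is small, and so it is a node of $S_0$. But $C$ has weight at most $\tau$ and has an edge to a piece, so it was absorbed. This is a contradiction.

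For the second claim, let $S$ be a set of nodes with $j$ edges of $X$ leaving it. Then $S$ splits the cliques of at most $j$ big clusters. Let $S'\subseteq V(G)$ be the union of $S$ and these clusters. It is a union of clusters. At most $jW$ edges of $\partial S'$ have an end in a split cluster. The others join a node in $S$ to a node outside $S$, and there are at most $jW/h$ of them. Hence $S'$ or its complement contains at most $2jW$ vertices of $T$. So $S$ or its complement contains at most $3jW$ nodes of $T'$.
\end{proof}

\paragraph{Layers.} Put $\mu=\lceil1000W^2\pi^{-2}\ln k\rceil$.

\begin{lem}\label{lem:layers}
There is a partition of $V(X)$ into connected \emph{layers} $V_0,\dots,V_L$, with $|V_0\cap T'|\ge\pi|T'|$, such that the following holds for each $i$. There is a map $\phi_i\colon V(X)\to V_i$ that sends each node to itself or to a neighbour, and
\begin{equation}\label{eq:layer}
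|\partial_{X[V_i]}S|\ \ge\ |\partial_X\,\phi_i^{-1}(S)|/\mu\qquad\text{for all }S\subseteq V_i.
\end{equation}
\end{lem}
\begin{proof}
Assign the nodes to layers independently and uniformly. The bound on $|V_0\cap T'|$ holds with probability $1-o(1)$, by Chernoff's bound. It suffices to show that each layer has the other properties with probability $1-k^{-\Omega(1)}$.

Since $2\pi=1/(L+1)$, we can generate $V_i$ so that it contains two independent samples $D$ and $D'$, each taken with probability $\pi$. The graph $X$ is $\kappa$-connected, so its minimum degree is at least $\kappa$. With probability $1-k^{-\Omega(1)}$, the set $D$ is therefore dominating and, by Theorem~\ref{thm:sample}, connected. Then $V_i$ is connected too. Fix such a $D$, a spanning tree of $X[D]$, and a map $\phi_i\colon V(X)\to D$ that sends each node to itself or to a neighbour.

Let $S_0$ be a non-empty proper subset of $D$. Let $x\ge1$ be the number of tree edges leaving $S_0$, and put $y=|\partial_X\phi_i^{-1}(S_0)|$. We need at least $y/\mu$ edges of $X[V_i]$ to leave each $S\subseteq V_i$ with $S\cap D=S_0$. If $y\le\mu x$, the tree edges suffice.

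Suppose that $y>\mu x$. Each of the $y$ edges $uv$ gives a walk $\phi_i(u),u,v,\phi_i(v)$ from $S_0$ to $D\setminus S_0$. A node lies on at most $2W^2$ of these walks, so at least $y/(8W^2)$ of them are pairwise disjoint. Each of these lies in $D\cup D'$ with probability at least $\pi^2$, independently. By Chernoff's bound, at least $\pi^2y/(16W^2)\ge y/\mu$ of them do so, except with probability at most $\exp(-\pi^2y/(64W^2))\le k^{-15x}$. Each such walk contains an edge of $X[V_i]$ that leaves $S$. There are at most $2k^{5x}$ sets $S_0$ with a given value of $x$, so a union bound completes the proof.
\end{proof}

Form $X'$ from $X$ by contracting, for each big cluster and each layer, all nodes of that cluster's clique in that layer to one vertex. Each big cluster now corresponds to at most $L+1$ vertices. Each vertex of $X'$ consists of at most $W$ nodes and has degree at most $W^2$. Let $X'_i$ be the part of $X'$ that comes from $V_i$.

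\begin{lem}\label{lem:minor}
If $c_2$ is large enough, then $F$ is a minor of $X'$.
\end{lem}
\begin{proof}
Put $\gamma=6W^3\mu$. From a rooted spanning tree of $X'_0$, repeatedly cut off a minimal rooted subtree containing at least $\gamma$ nodes of $T'$. Each of these contains at most $2W^2\gamma$ such nodes. So we obtain an even number $n_0\ge k/s^{O(1)}$ of disjoint connected \emph{groups}, each containing at least $\gamma$ nodes of $T'$. We play the cut-matching game on the groups, using layer $i$ in round $i$.

Suppose that the cut player chooses halves $\mathcal A$ and $\mathcal B$ in round $i$. Add to $X'_i$ one vertex for each group. Join it to the vertex containing $\phi_i(v)$, for each $v\in T'$ in the group. These new edges correspond to edges of $X'$. We claim that this graph has $n_0/2$ disjoint paths from $\mathcal A$ to $\mathcal B$.

If not, Menger's theorem gives a separator of size less than $n_0/2$. Suppose that $z$ of its vertices lie in $X'_i$. Then it misses at least $z+1$ groups in each half. These $z$ vertices make up a set $Z$ of at most $zW$ nodes. Let $S\subseteq V_i\setminus Z$ consist of the nodes that can be reached from $\mathcal A$ without meeting the separator. At most $zW^2$ nodes of $V_0$ are mapped into $Z$ by $\phi_i$. So $\phi_i^{-1}(S)$ and its complement each contain at least $(z+1)\gamma-zW^2\ge(z+1)\gamma/2$ nodes of $T'$. By Lemma~\ref{lem:X} and~\eqref{eq:layer},
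\[
|\partial_{X[V_i]}S|\ \ge\ \frac{(z+1)\gamma}{6W\mu}\ =\ (z+1)W^2.
\]
But all of these edges end in $Z$, so there are at most $zW^2$ of them. This proves the claim.

The paths supply the matching for round $i$. Paths from different rounds have their inner vertices in different layers. By Theorem~\ref{thm:exp}(a), after removing parallel edges we obtain as a minor of $X'$ a $\frac1{2L}$-expander with $n_0$ vertices and maximum degree at most $L$. Now apply Theorem~\ref{thm:exp}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
By Lemma~\ref{lem:minor}, $X'$ contains a subdivision $F^*$ of $F$. For each edge of $F^*$ that does not lie in the clique of a big cluster, mark an edge of $G$ that realises it. For each absorbed cluster containing an end of such an edge, mark its attaching edge too. For a big cluster $C$, let $U$ be the set of ends in $C$ of marked edges. Since $C$ corresponds to at most $L+1$ vertices of $X'$ and $F^*$ is subcubic, $|U|\le3(L+1)$.

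\medskip\noindent
\textbf{Step 1: a rooted grid in each big cluster.} Choose a separation $(A,B)$ of $G[C]$ of minimum order such that $A$ is light and contains $U$. Put $Z=A\cap B$. The separation $(U,C)$ is a candidate, so $|Z|\le3(L+1)$.

If $(A',B')$ is a separation of $G[B]$ of order less than $\theta-|Z|$, then $(A\cup A',B'\cup Z)$ is a separation of $G[C]$ of order less than $\theta$. By Lemma~\ref{lem:clusters}(a), $A'$ or $B'$ is light. Also $\beta(B)\ge W/h-q\ge3q$. So the light sides define a tangle of order $\theta-|Z|\ge g^{c_0}$ in $G[B]$.

Suppose that a member $(A',B')$ of this tangle has order less than $|Z|$ and $Z\subseteq A'$. Then $(A\cup A',B')$ is a separation of $G[C]$ of the same order. Its side $B'$ is not light, so $A\cup A'$ is light. This contradicts the choice of $(A,B)$. Theorem~\ref{thm:rooted} therefore gives a $g\times g$ grid minor of $G[B]$ rooted at $Z$.

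\medskip\noindent
\textbf{Step 2: moving the clique edges into the grids.} Form a graph $G^*$ from $G$ by doing the following in each big cluster. Delete $B\setminus Z$ and all edges within $Z$. Add a clique on new vertices $v_0,\dots,v_L$, and join each $z\in Z$ to $v_i$, where $i$ is the layer of the node containing $z$.

A piece $P$ is connected and is not light, so it is not contained in $A$. Hence every vertex of $P\cap A$ is joined to $Z$ by a path in $P\cap A$ that has only its last vertex in $Z$. It follows that $v_i$ and the sets $P\cap A$ for the pieces of $C$ in layer $i$ form a connected set in $G^*$. Since $U\subseteq A$, all marked edges survive in $G^*$. So we can add to this set the absorbed clusters that are attached to it by marked attaching edges. These sets, together with the unabsorbed small clusters, provide branch sets for $F^*$ in $G^*$. Therefore $G^*$ contains a subdivision of $F$.

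\medskip\noindent
\textbf{Step 3: inserting the crossovers.} In each big cluster, take the new vertices and new edges used by this subdivision, together with all of $Z$. They form a subcubic graph with $O(L)$ vertices, in which the vertices of $Z$ have degree at most one. Draw it in a disc with $O(L^2)$ crossings, each between two edges, and with $Z$ on the boundary in the order given by the rooted grid. Subdivide edges around each crossing and replace the crossing by a copy of $\Gamma$.

The result is a subcubic graph with $O(L^2|V(\Gamma)|)$ vertices, drawn in the disc without crossings. It has an orthogonal grid drawing of polynomial size, and the vertices of $Z$ can be led around this drawing to the first column. By the choice of $g$, it is thus a minor of $G[B]$ in which the branch set of each $z\in Z$ contains $z$.

The rest of the subdivision uses no edge of $G[B]$ and meets $B$ only in $Z$. So $G$ has a $\Gamma$-drawing of $F$ as a minor. It has $O(k^5L^2)\le k^6$ crossings.
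\end{proof}

\subsubsection{Completing the Proof}\label{sec:finish}

The numbers $a_\ell$ may have exponentially many prime factors in terms of $k$. Adjusters of polylogarithmic size require good primes that are much smaller than this. We find them with Rankin's method for divisor sums.

\begin{lem}\label{lem:primes}
Let $\Lambda\subseteq\{2,\dots,2^{k-3}\}$ have size $k^{O(1)}$ and put $Q=\exp(\ln^3k)$. If $k$ is sufficiently large, then at least $k$ primes $p\le Q$ are good for $\Lambda$.
\end{lem}
\begin{proof}
For a prime $p>5$, let $\rho(p)$ be the order of $\bB$ in $\mathrm{PGL}_2(\Fp)$. The characteristic polynomial of $\bB$ has discriminant $5$, $8$ or $9$. So the eigenvalues are distinct modulo $p$, and $\rho(p)$ divides $p-1$ or $p+1$. By the Cayley--Hamilton theorem, $\bB^j-a_j\bB$ is a scalar matrix. Hence $p\mid a_j$ if and only if $\rho(p)\mid j$.

The primes with $\rho(p)\le Q^{1/3}$ divide $\prod_{i\le Q^{1/3}}a_i$. Since $a_i\le3^i$, there are $O(Q^{2/3})$ of them. Now fix $j\le2^k$ and put $\eta=1/\ln(k+1)$. At most $4Q/d$ primes $p\le Q$ have $\rho(p)=d$. So the number of other primes $p\le Q$ that divide $a_j$ is at most
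\[
\sum_{d\mid j,\ d>Q^{1/3}}\frac{4Q}d\ \le\ 4Q^{1-\eta/3}\sum_{d\mid j}d^{\eta-1}\ \le\ 4Q^{1-\eta/3}\prod_{r\mid j,\ r\text{ prime}}\bigl(1-r^{\eta-1}\bigr)^{-1}.
\]
The number $j$ has at most $k$ prime factors. The $i$th smallest is at least $i+1$, so it satisfies $r^{\eta-1}\le\min(0.6,\mathrm e/(i+1))$. As $(1-x)^{-1}\le\mathrm e^{2x}$ for $0\le x\le0.6$, the product is at most $(k+1)^{2\mathrm e}$. Also $Q^{-\eta/3}=k^{-\omega(1)}$.

Definition~\ref{def:good} involves $k^{O(1)}$ indices $j$, all at most $2^k$. So its divisibility conditions exclude at most $Qk^{-\omega(1)}$ primes. On the other hand, $\Omega(Q/\ln^3k)$ primes $p\le Q$ satisfy $p\equiv-1\pmod{60}$.
\end{proof}

\begin{thm}\label{thm:general}
Suppose that a basic graph $J$ reduces to $f$. Then statement (ii) of Theorem~\ref{thm:main} and the hardness claims in statement (iii) hold for $f$ in place of $\comp\cdot H$.
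\end{thm}
\begin{proof}
Let $d$ be the constant in the reduction from $J$ to $f$.

\medskip\noindent
\textbf{Statement (ii).} Let $G$ have $n$ vertices and treewidth $k$, and suppose that a circuit of size $S$ computes $f$ on its subgraphs. Since $S\ge n$, we may assume that $n\le2^{k-3}$. Set aside $d$ disjoint copies of $P_3$ in $G$. The remaining graph has treewidth at least $k-3d$.

If $J=P_4$, we pass to a bipartite subgraph. By Theorem~\ref{thm:CC}(a), there is a subcubic subgraph with a $1$-well-linked set $T$ of size $k/(\log k)^{O(1)}$. Keep only the edges of a maximum cut. They include at least half of the edges leaving any vertex set, since otherwise exchanging the two sides within that set would enlarge the cut. So $T$ remains $\frac12$-well-linked, and the treewidth remains at least $k/(\log k)^{O(1)}$. By~\eqref{eq:P4}, we may now replace $J$ by $J_1$.

Put $Q=\exp(\ln^3k)$ and $t=\lceil(\log Q)^{c_1}\rceil$. Then $\Gamma_t$ has $(\log k)^{O(1)}$ vertices, and $F_{m,t}$ has $m(\log k)^{O(1)}$ vertices for $m\le k$. So there is an $m$ with $k/(\log k)^{O(1)}\le m\le k$ for which Theorem~\ref{thm:embed} gives a $\Gamma_t$-drawing $G_0$ of $F_{m,t}$ in the remaining graph, with at most $k^6$ crossings. Let $\Lambda$ be the set from Lemma~\ref{lem:reduction}. By Lemma~\ref{lem:primes}, there are $m$ good primes $p\le Q$.

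Given an instance $R$ of size $m$, Lemma~\ref{lem:reduction} and the reduction from $J$ to $f$ compute $\hom R{K_3}$ modulo each of these primes. As $\hom R{K_3}\le3^m$, the residues determine this number. With $G_0$ as advice, the computation takes time $(nQ)^{O(1)}$ and evaluates $f$ only on subgraphs of $G$. So a circuit of size $(SQ)^{O(1)}$ counts the 3-colourings of all instances of size $m$.

The usual reduction from 3-SAT to 3-colourability has linear size~\cite{GJS}. The non-uniform ETH therefore gives $\log S+\log Q=\Omega(m)$. Hence $S\ge2^{k/(\log k)^c}$ for an absolute constant $c$ and all sufficiently large $k$.

\medskip\noindent
\textbf{Statement (iii).} We first show that, given a planar subcubic graph, we can efficiently find a subdivision of it in $\calC$. If $\calC$ is treewidth-constructible, this follows from Theorem~\ref{thm:CC}(b). This is the only use of randomness. In the other two cases, the same theorem shows that $\calC$ contains some subdivision of every planar subcubic graph. If $\calC$ is closed under topological minors, it contains the graph itself. If $\calC$ is defined by forbidden subgraphs with fewer than $r$ vertices, subdivide every edge $r$ times. Each subgraph of the result with fewer than $r$ vertices is a disjoint union of paths and subdivided claws. Such a graph is contained in each of its subdivisions, so it lies in $\calC$ and is not forbidden.

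We reduce from $\Hom{K_3}$, which is $\numP$-complete. Let $R$ be an instance of size $m$, and put $t=m$. Draw $F_{m,t}$ in the plane and insert $\Gamma_t$ at the crossings. This gives a planar $\Gamma_t$-drawing $F'$ of polynomial size.

To cover the case $J=P_4$, we find a bipartite subdivision of $F'$, using an argument in the spirit of Thomassen~\cite{Thomassen}. Take a 2-connected wall of polynomial size that contains a subdivision of $F'$. Insert a copy of this wall into each edge of $F'$, attaching it at two vertices of degree two on its outer face. Add $dP_3$, and find a subdivision of the resulting planar subcubic graph in $\calC$. If one of the subdivided walls is bipartite, then it contains a bipartite subdivision of $F'$. Otherwise, in each wall, the two attachment vertices have disjoint paths to an odd cycle, so they are joined by paths of both parities. We can then represent every edge of $F'$ by a path of even length. In both cases we obtain a bipartite $\Gamma_t$-drawing $G_0$ of $F_{m,t}$, of size polynomial in $m$, with $G_0\oplus dP_3\in\calC$.

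The product of the numbers $a_j$ in Definition~\ref{def:good} now has polynomially many digits. So there are $m$ good primes bounded by a polynomial in $m$, and we can find them by search. For large $m$ they satisfy $(\log p)^{c_1}\le t$. We recover $\hom R{K_3}$ as before, in polynomial time. All queries lie in $\calC$ because $\calC$ is monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (i) follows from~\eqref{eq:IE} and Lemma~\ref{lem:upper}. Compactions can be recognised in polynomial time, so the problem is in $\numP$. The remaining claims follow from Lemma~\ref{lem:basic} and Theorem~\ref{thm:general}.
\end{proof}

\section{Counting Surjective Homomorphisms}

\subsection{Tractability and Hardness Results}

\begin{proof}[Proof of Theorem~\ref{thm:sur}]
By inclusion--exclusion,
\[
\sur GH=\sum_{U\subseteq V(H)}(-1)^{|V(H)\setminus U|}\,\hom G{H[U]}.
\]
So Lemma~\ref{lem:upper} gives (i). Membership in $\numP$ is clear.

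Choose $U_0$ of minimum size such that $H[U_0]$ has a hard component. The graphs $H[U]$ with the same profile as $H[U_0]$ have $|U|=|U_0|$, so they all have the same sign. By minimality, each of them that has a hard component is itself basic. The first two entries of the profiles of $J_1$, $J_2$, $K_3$ and $P_4$ are $(2,3)$, $(3,7)$, $(3,6)$ and $(4,6)$. Thus only one basic graph occurs, and by Lemma~\ref{lem:profile} it reduces to $\sur\cdot H$. Now apply Theorem~\ref{thm:general}.
\end{proof}

\subsection{Unrestricted Homomorphisms}\label{sec:unrestricted}

The problem $\Hom{P_5}$ is $\numP$-complete by Theorem~\ref{thm:known}. The next proposition shows that, unless $\FP=\numP$, Dyer and Greenhill's dichotomy does not extend to monotone classes in the way that the two surjective dichotomies do.

\begin{prop}
Let $\calC$ be the class of planar subcubic graphs. Then $\Hom{\calC,P_5}$ is in $\FP$, whereas $\SHom{\calC,P_5}$ and $\Comp{\calC,P_5}$ are $\numP$-complete.
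\end{prop}
\begin{proof}
The class $\calC$ has unbounded treewidth and is closed under topological minors. So hardness follows from Theorems~\ref{thm:main} and~\ref{thm:sur}.

For the algorithm, number the vertices of $P_5$ from $1$ to $5$ in order. We may assume that $G$ is connected and bipartite and has an edge. A homomorphism maps one side $U$ of $G$ into $\{2,4\}$, and we treat the two choices of $U$ separately. Given the images of $U$, a vertex $v\notin U$ has two possible images if all of its neighbours have the same image, and one otherwise. Suppose that $j$ pairs of neighbours of $v$ have equal images. Then the number of possible images is $2$, $2^j$ or $2^{(j-1)/2}$, according as $v$ has degree $1$, $2$ or $3$.

Delete each $v\notin U$ and join its neighbours pairwise. This gives a planar multigraph on $U$. Up to a known factor, our count is the partition function of an Ising model on this multigraph, with interactions $2$ and $\sqrt2$ and with no external field. The Pfaffian method~\cite{Fisher} evaluates it exactly in polynomial time over $\mathbb Q(\sqrt2)$.
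\end{proof}

\end{document}
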